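# Range closest pair: disks in polylogarithmic time, triangles in √n time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We store n points in the plane in O(n log n) space so that the closest pair inside any query disk can be found in O(log³ n) time. The best previous query time with near-linear space was Õ(n^{2/3}). For triangles we improve the query time from Õ(n^{7/8}) to Õ(√n), the cost of ordinary triangle range searching. We obtain nearly the same bound for all convex ranges of constant complexity. These results hold in every norm, and they give (1+ε)-approximations for the colored problem. In dimension d we improve the known query exponents from 1−Θ(1/d²) to 1−Θ(1/d).

## 1. Introduction

In the *range closest-pair* (RCP) problem we preprocess a set S of n points so that, given a range Q, we can report a closest pair of S∩Q. In the *colored* problem the two points must have different colors. The notation Õ hides polylogarithmic factors.

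**Previous work.** In the plane, near-linear space and polylogarithmic query time are known for axis-parallel rectangles and halfplanes [18]. They are also known for translates of one fixed polygon or smooth convex body, such as a disk of fixed radius [19]. Xue [17] introduced the colored problem and gave (1+ε)-approximate structures for orthogonal ranges.

For disks of arbitrary radius, Gupta, Janardan, Kumar and Smid [12] obtained Õ(√n) query time for uniformly random points and left the general case open. To my knowledge, the best worst-case bounds for disks, triangles and their higher-dimensional analogues are those of Chan, Rahul and Xue [6]. The table compares query times with Õ(n) space.

| Range | Chan–Rahul–Xue | This paper |
|---|---|---|
| disk | Õ(n^{2/3}) | O(log³ n) |
| triangle | Õ(n^{7/8}) | Õ(√n) |
| planar convex semialgebraic set | not treated | O(n^{1/2+δ}) |
| simplex in ℝ^d | Õ(n^{1−1/(2d²)}) | Õ(n^{1−1/(4d+1)}) |
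| halfspace in ℝ^d | Õ(n^{1−1/(d⌊d/2⌋)}) | Õ(n^{1−1/(2d)}) |
| ball in ℝ^d | Õ(n^{1−1/((d+1)⌈d/2⌉)}) | Õ(n^{1−1/(2d+2)}) |

The last three rows are improvements for d≥3, d≥6 and d≥5, respectively.

**Results.** Distances between data points may be measured in any fixed norm. Query disks and balls are closed and Euclidean.

**Theorem 1.** There is a structure of size O(n log n) that answers exact RCP queries for disks in O(log³ n) time. For every fixed ε>0, the same bounds hold for (1+ε)-approximate colored queries, with any number of colors.

**Theorem 2.** There is a structure of size Õ(n) that answers exact RCP queries for convex polygons with O(1) sides in Õ(√n) time. For closed convex semialgebraic planar sets of constant complexity, the time is O(n^{1/2+δ}) for any fixed δ>0. The same bounds hold for (1+ε)-approximate colored queries.

**Theorem 3.** For fixed d≥2, exact RCP queries for simplices, halfspaces and balls can be answered with Õ(n) space in the times given in the table.

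All bounds are worst-case and independent of the spread of S. Preprocessing takes polynomial time. Unlike [6], we do not try to make it subquadratic.

For triangles, no exponent below 1/2 is known with near-linear space even for deciding whether the range contains two points. That exponent is optimal for triangle range searching in the semigroup model [7].

**Why disks need a new method.** The known polylogarithmic exact structures rest on bounding the number of possible answers and storing them. For disks that number can be quadratic.

To see this, take distinct points q₁,…,q_k on [0,1]×{0}, and let p_j=(4^j, 100^{j−k}) for 1≤j≤k. Consider the disk tangent to the x-axis at q_i whose boundary passes through p_j. Its radius strictly decreases with j, so it contains exactly q_i,p_j,…,p_k. Its Euclidean closest pair is q_ip_j, which gives k² different answers.

We show that O(n) stored pairs nevertheless suffice, apart from O(1) exceptional locations for each query, and that these locations can be found quickly. For convex ranges, the new ingredient is a way of ordering the points of vertical slabs. Under these orders, a thin range splits into Õ(√n) intervals that lie in disjoint slabs.

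## 2. Preliminaries

We use the real RAM. Norm evaluations and constant-size semialgebraic computations take constant time. Preprocessing may use floors and logarithms, as is usual for quadtrees.

Write |·| for the Euclidean norm. Scale the given norm so that |z|≤‖z‖=O(|z|). Lengths and diameters refer to ‖·‖. Fix 0<ε≤1/10. Hidden constants may depend on ε and on the norm.

We treat both problems together. The *uncolored case* is the case in which all colors are distinct. A *pair* always consists of two points of different colors, and opt(X) is the length of a shortest pair in S∩X, or ∞ if there is none. Put

κ = 1 in the uncolored case, and κ = (1+2ε)(1+4ε) otherwise.

For the colored problem it suffices to achieve the factor 1+O(ε).

**Well-separated pairs** [5]. In O(n log n) time one can compute a *well-separated pair decomposition* (WSPD). It consists of O(n) elements {A,A′}, where A and A′ are the leaf sets of two nodes of a tree on S. Any two points lie on opposite sides of some element, and

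diam A, diam A′ ≤ ε·dist(A,A′).

The *value* of {A,A′} is the largest distance between A and A′. It is at most (1+2ε)·dist(A,A′). The *representative* of {A,A′} is an arbitrary pair in A×A′, if one exists. We use the following fact.

> **(W)** If a shortest pair of X lies in A×A′, then every pair in (A∩X)×(A′∩X) has length at most κ·opt(X).

In the uncolored case, (W) holds because A∩X and A′∩X must be singletons.

**Samples** (compare [17]). A *sample* of a point set consists of two of its points with different colors if it has two colors, and otherwise of one point if it is nonempty. If X×Y contains a pair, then so does sample(X)×sample(Y). A sample of a union can be computed from samples of its parts.

A **w-test** of X is a procedure that returns a pair in S∩X or nothing, with this guarantee:

> If opt(X)≤w, it returns a pair of length at most κ·max(opt(X), w/2).

**Lemma 1.** Suppose X⊆S is the union of k sets of diameter at most εw. Given their samples, we can perform a w-test of X in O(k log(k+1)) time.

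*Proof.* Let Y be the union of the samples. Then opt(Y)≤opt(X)+2εw. In the uncolored case, either Y=X or opt(Y)≤εw. Return the shortest representative in a WSPD of Y, and apply (W). ∎

## 3. Disks and separated clusters

A *separated system* consists of nonempty finite *clusters* C₁,…,C_m in the plane with the following property. Each C_i lies in a closed disk Ω_i with center c_i and a common radius ρ>0, and |c_i−c_j|≥4ρ for i≠j. The size bounds in this section depend on m and not on the sizes of the clusters.

Suppose each cluster has a nonempty family 𝓔_i of nonempty subsets. A disk *activates* i if it contains a member of 𝓔_i. Define

$$f_i(x)=\min_{E\in\mathcal E_i}\max_{p\in E}|x-p|,\qquad V_i=\{x: f_i(x)\le f_j(x)\text{ for all }j\}.$$

The disk with center x and radius R activates i exactly when f_i(x)≤R. The next lemma adapts the compact Voronoi diagram of McAllister, Kirkpatrick and Snoeyink [16].

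**Lemma 2 (locator).**

(a) There is a structure of size O(m) that, given a disk, returns at most two indices in O(log(m+1)) time. If the disk activates any index, it activates a returned one.

(b) There are only O(m) sets {i,j} such that some point lies in V_i, in V_j, and in no other region.

*Proof.* Each V_i is a closed union of faces of the arrangement of all perpendicular bisectors. We claim:

> If x∈V_i, then every point y≠x of the segment xc_i lies in V_i and in no other region.

For p∈C_i and q∈C_j with j≠i, the affine function z↦|z−p|²−|z−q|² is negative at c_i. Hence |x−p|≤|x−q| implies |y−p|<|y−q|. Let E∈𝓔_i attain f_i(x). Every member of 𝓔_j has a point q with |x−q|≥|x−p| for all p∈E. Therefore f_i(y)<f_j(y), which proves the claim.

Thus V_i is a star-shaped polygonal region with c_i in its interior, and every ray from c_i meets its boundary at most once. The regions form a subdivision with m connected faces. Cut their boundaries into maximal chains at the vertices of degree at least three. Each chain separates two regions, and Euler's formula shows that there are O(m) chains. This proves (b).

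Draw a *spoke* from c_i to each endpoint of each chain on ∂V_i. Where a chain ends in a ray, draw the parallel ray from c_i instead. By the claim, these spokes lie in the interior of V_i except for their endpoints, so spokes do not cross.

Different chains on ∂V_i subtend disjoint open angular intervals at c_i. The spokes therefore cut V_i into sectors, each bordering at most one chain. Now discard the chains. Each face of the subdivision formed by the O(m) spokes is one sector, or two sectors glued along a chain.

Label each face with its at most two indices and build a linear-size point-location structure [3]. Locating the center x of the disk yields at most two indices, one of which minimizes f_i(x). ∎

For k≥2, let G_k be the graph on the clusters in which two clusters are adjacent if some disk meets both and meets at most k clusters in total.

**Lemma 3.** For constant k, the graph G_k has O(m) edges and can be partitioned into O(1) independent sets.

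*Proof.* Let 𝓔_i consist of the singletons of C_i. Suppose a disk D with center x meets only C_i and C_j. Say f_i(x)≤f_j(x)=|x−q|, where q∈C_j.

Move y from x to q. The disk centered at y through q stays inside D, and f_j(y)=|y−q|. At some moment f_i(y)=f_j(y), and then y lies in V_i and V_j only. By Lemma 2(b), G₂ has O(m) edges.

For general k, use the sampling argument of Clarkson and Shor [9]. Keep each cluster with probability 1/2. An edge of G_k becomes an edge of the subsystem's graph G₂ with probability at least 2^{−k}. So G_k has O(m) edges.

The same bound holds for every subsystem. Hence every induced subgraph of G_k has a vertex of degree O(1), and greedy coloring finishes the proof. ∎

Lemma 3 applies in particular to any finite point set, viewed as a system of singletons.

Call a disk *c-light* if it contains at most c points of each cluster. The next lemma is what overcomes the quadratic number of answers. Its planarity argument uses additively weighted Voronoi cells, in the spirit of [11].

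**Lemma 4 (kernel).** There is a set L⊆⋃C_i with |L|≤6cm such that every c-light disk contains at most 4c points of ⋃C_i∖L.

*Proof.* Start with L=∅. While some c-light disk contains more than 4c cluster points outside L, add those points to L. Let D₁,…,D_s be the disks used, so |L|≥4cs. It remains to bound |L|.

Let D_u have center o_u and radius R_u. Define the *depth* δ_u(y)=R_u−|y−o_u|. Enlarge the radii slightly, without changing which cluster points they cover, so that no two disks have equal depth at a cluster point.

Assign each a∈L to the disk D_u in which it is deepest; this disk contains a. Draw the segment o_ua. For y on this segment and v≠u,

$$\delta_u(y)=\delta_u(a)+|y-a|>\delta_v(a)+|y-a|\ge\delta_v(y).$$

So segments belonging to different disks are disjoint.

Call a cluster *large* if it has more than c points. If a∈C_i, the segment o_ua avoids Ω_j for every large C_j with j≠i. Indeed, a point y of the segment in Ω_j would have δ_u(y)≥|y−a|≥2ρ. Then D_u would contain Ω_j, contradicting lightness.

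Form a bipartite graph joining D_u to a large cluster whenever a point of that cluster is assigned to D_u. If o_u∈Ω_j for a large C_j, then D_u has degree at most one. After deleting such disks the graph is planar: draw one segment for each edge, stop it where it enters its target Ω_i, and contract each Ω_i of a large cluster to a point. So the whole graph has at most 2(m+s) edges.

Each edge accounts for at most c points of L. The clusters that are not large contribute at most cm points. Therefore

$$|L|\le cm+2c(m+s)\le 3cm+|L|/2 .$$

This gives |L|≤6cm. ∎

## 4. Proof of Theorem 1

### 4.1 Probing a block

A *scale* σ is an integer power of two. A *σ-block* is a square

[iσ,(i+2)σ) × [jσ,(j+2)σ), with i,j∈ℤ.

Its *class* is (i mod 6, j mod 6). Every pair of length at most σ lies in a σ-block. For blocks B of one scale and one class, the nonempty sets S∩B form a separated system with ρ=√2·σ.

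**Lemma 5.** With O(n log n) global space and O(1) space for each stored σ-block B, we can *probe* B with a disk D in O(log² n) time. The probe is a w-test of B∩D for every w∈(σ/2,σ].

*Proof.* We first show how to sample P∩D, for a fixed set P, in linear space and logarithmic time. For each color γ, let N_γ be the set of points of other colors that are adjacent to a point of color γ in a Delaunay triangulation of P. These sets have total size O(|P|). Store Euclidean nearest-neighbor structures for P and for each N_γ.

Find the point of P nearest to the center of D. If it is outside D, then P∩D is empty. Otherwise let γ be its color. A Delaunay triangulation induces a connected subgraph on the points in any disk (see [10]). So D contains another color exactly when it meets N_γ, which one more nearest-neighbor query decides.

Order S so that every dyadic square corresponds to an interval of the order. Build a balanced tree on this order, and store the above structure at every node. We can then sample the part of S∩D in a given interval in O(log² n) time.

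Split B into O(1) dyadic squares of diameter at most εσ/2, and store their intervals. To probe, sample each square and apply Lemma 1. ∎

### 4.2 Searching all scales at once

An *event* (z,t) consists of a location z∈ℝ² and a threshold t>0. A disk *triggers* the event if it contains a pair pq with ‖p−q‖≤t and ‖p−z‖≤t.

**Lemma 6.** Any O(n) events can be stored in O(n log n) space with the following guarantee. If a query disk D triggers some event, then in O(log³ n) time we find a pair in D of length at most κt, where t is the smallest triggered threshold.

*Proof.* Build a balanced tree on the events, sorted by threshold. For a node u, let t_u be its largest threshold, and let σ be the scale with σ/2<t_u≤σ.

At u, store the σ-blocks that come within distance t_u of an event location of u and contain a pair of length at most t_u. There are O(1) such blocks for each event. For each of the 36 classes, build the locator of Lemma 2, where the family of a block consists of all its pairs of length at most t_u. The total space is O(n log n).

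To *examine* u, query its locators with D and probe the at most 72 blocks returned. The examination *succeeds* if it finds a pair of length at most κt_u. It takes O(log² n) time. If D triggers an event of u, then D activates a stored block. It therefore activates a returned block, and the examination succeeds.

Descend from the root. At each node examine the left child, and go left on success and right on failure. Finally examine the leaf reached, and return the shortest pair seen.

Let e be the first triggered event. If the search reaches e, we are done. Otherwise it leaves the path to e by entering a successful left child u while e is on the right. In that case t_u≤t, and we are also done. ∎

**The colored case.** For each WSPD element {A,A′}, create an event located at a point of A, with the element's value as threshold. A shortest pair of D triggers the event of its element, and that threshold is at most (1+2ε)·opt(D). Lemma 6 returns a κ(1+2ε)-approximation.

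### 4.3 The exact structure

Now assume that all colors are distinct, so κ=1. Call a σ-block *relevant* if it contains a pair with length in (σ/2,σ].

There are O(n) relevant blocks over all scales. To see this, charge a block to the WSPD element {A,A′} of such a pair. The element determines σ up to O(1) choices, and the block meets A, which has diameter at most σ.

By packing, there is a constant c≥2 such that a σ-block holds at most c points at mutual distances greater than σ/2. For each scale and class, take the separated system of relevant blocks and do the following.

1. Compute its kernel L by Lemma 4.
2. For each block B in the system, form the graph G_c on the singletons of L∩B. For each edge pq, create the event (p,‖p−q‖).
3. Consider the nonempty *residual clusters* (S∩B)∖L. Partition them into O(1) independent sets of their graph G_{4c}. For each independent set, build a locator whose families consist of singletons.

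The kernels have total size O(n). By Lemma 3, step 2 creates O(n) events. The locators of step 3 take O(n) space in total. Build the structure of Lemma 6 on the new events together with the WSPD events. Also keep a sorted list of the scales used.

**Query.** Run Lemma 6. If it finds no pair, then D contains none. Otherwise let r′ be the length found. For each of the O(1) stored scales in [r′/2, 2r′], query all locators from step 3 and probe the blocks returned. Output the shortest pair seen. The time is O(log³ n).

**Correctness.** Let pq be a closest pair in D. Let r be its length, and let σ be the scale with σ/2<r≤σ. The WSPD events ensure r≤r′≤(1+2ε)r, so σ is among the scales inspected.

The pair pq lies in a relevant σ-block B. The disk D is c-light for the system containing B. Let L be the kernel of that system.

- **Both p and q lie in L.** Since D contains at most c points of L∩B, the pair pq is an edge in step 2. Its event is triggered, so r′=r.
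- **One of them lies outside L.** Then D meets the residual cluster of B. By Lemma 4, D meets at most 4c residual clusters, so those clusters form a clique in G_{4c}. Thus B is the only activated block of its independent set, and the locator returns it. Probing B yields a pair of length at most max(r,σ/2)=r.

This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Put T(n)=√n for polygonal ranges and T(n)=n^{1/2+δ} for semialgebraic ranges. In the latter case, logarithmic factors are absorbed by adjusting δ. We use standard two-level partition trees; see [14] for polygons and [1, 2, 15] for semialgebraic sets.

> **(P)** A weighted set of N elements (p,q)∈ℝ²×ℝ² can be stored in Õ(N) space with the following guarantee. Given planar sets X,Y of constant complexity, we can count the elements in X×Y, or find the lightest one, in Õ(T(N)) time. We can list them in additional time proportional to their number.

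Choose coordinates so that no two points of S share an x- or y-coordinate.

### 5.1 Orders with few descents

An *upset* is a semialgebraic set U of constant complexity such that (x,y)∈U and y′>y imply (x,y′)∈U. In a sequence of points, a *descent* of U is a point in U immediately followed by a point outside U. If there is no descent, then U cuts out a suffix.

The next lemma is a one-sided analogue of spanning paths with low crossing number [8]. A line may have to cross the path of every group, but we can arrange that almost all crossings go in the same direction.

**Lemma 7.** Partition S into groups with disjoint x-ranges, and let U₁,…,U_M be upsets. The points of each group can be ordered so that the total number of descents, over all groups and upsets, is O(M√n).

*Proof.* By repeating the list, assume M≥√n. On any vertical line, the sections of the upsets are nested. Rank them from largest to smallest, breaking ties by index. Let h_i(x)∈{1,…,M} be the rank of U_i at abscissa x.

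Two upsets change their relative order O(1) times as x varies, because they have constant complexity. Hence the total variation Var(h_i) is O(M).

Let F(p) be the number of upsets containing p, and let x_p be the abscissa of p. Then

$$p\in U_i\iff h_i(x_p)\le F(p).$$

Put Δ=⌈M/√n⌉, and define the *band* of p to be ⌊F(p)/Δ⌋. Order each group by increasing band, and by increasing abscissa within a band.

Call (p,i) *close* if |h_i(x_p)−F(p)|≤Δ. The ranks at x_p are distinct, so there are at most n(2Δ+1) close combinations. They take part in O(nΔ)=O(M√n) descents.

Consider any other descent p,q of U_i, and let b be the band of p. The band of q is at least b, so

$$h_i(x_p)<F(p)-\Delta<b\Delta,\qquad h_i(x_q)>F(q)+\Delta\ge(b+1)\Delta.$$

Let h_{i,b} be h_i truncated to the range [bΔ,(b+1)Δ]. It varies by at least Δ between x_p and x_q.

For fixed i and b, these x-intervals form two families, each with disjoint interiors. In the first family, q also has band b. In the second, q has a larger band, which happens at most once in each group. The number of these descents of U_i is therefore at most

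$$\sum_b \frac{2\operatorname{Var}(h_{i,b})}{\Delta}=\frac{2\operatorname{Var}(h_i)}{\Delta}=O(\sqrt n).$$

Summing over i completes the proof. ∎

### 5.2 Thin ranges

We need closest pairs within intervals of a sequence. This is essentially the slab problem of [4, 17], and the proof follows [4].

**Lemma 8.** A sequence of s points can be stored in Õ(s) space so that, for any interval I containing a pair, we can find a pair in I of length at most κ·opt(I) in polylogarithmic time.

*Proof.* Compute a WSPD and split the sequence in the middle. Consider each element {A,A′}. From each of A and A′, and in each half, keep the point positioned nearest the middle and the nearest one of a different color from it. Store all pairs among these at most eight points. Recurse on both halves. This stores O(s log s) pairs.

Consider the recursive call that separates the two points of a shortest pair of I, and let {A,A′} be their element in that call. The kept points that lie in I include samples of A∩I and A′∩I in each half. So some stored pair lies in (A∩I)×(A′∩I), and (W) applies.

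Finding the shortest stored pair inside I is a two-dimensional orthogonal range-minimum query on positions. ∎

Call a semialgebraic set W of constant complexity *w-thin* if it meets each vertical line in a possibly empty interval, and its part in any vertical strip of width w has diameter O(w).

**Lemma 9.** There is a structure of size Õ(n) that, given w and a w-thin set W, performs a w-test of W in Õ(T(n)) time.

*Proof.* Let U be the upward closure of W, and let U′=U∖W. Both are upsets, and W=U∖U′. They are polygonal if W is.

**Choosing orders.** Build a balanced tree on S sorted by abscissa. A *scheme* assigns an order to the points of every node. The *cost* of W in a scheme is the number of descents of U and U′ over all nodes.

The cost depends only on (S∩U, S∩U′). Because the sets have constant complexity, there are only n^{O(1)} possibilities. Choose one (U,U′) for each possibility, and apply Lemma 7 to each level of the tree with all these upsets.

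The resulting scheme has average cost O(√n log n). By Markov's inequality, at least half of the possibilities have cost O(√n log n). Discard those and repeat. We obtain O(log n) schemes such that every W has cost O(√n log n) in at least one.

**Storage.** For each scheme, store the O(n log n) consecutive couples (p,q) of its orders in structure (P), each labeled with its node. At each node, store the structure of Lemma 8. Also store a three-dimensional range tree on (x, y, position in the order) that returns a sample of any box. The total space is Õ(n).

**Query.** The descents of U are the stored couples in U×(ℝ²∖U), and likewise for U′. Use (P) to find the cheapest scheme and list its descents. Mark every node with a descent, together with its ancestors.

The maximal unmarked nodes partition S into Õ(√n) groups with disjoint x-ranges. In each group, U and U′ cut out suffixes. Hence W cuts out an interval, which we find by binary search. Query each of these intervals using Lemma 8.

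For each group, with x-range [a,b], cover the parts of W over [a,a+w] and [b−w,b] by O(1) squares of diameter at most εw. Sample the points of the group's interval in each square. Apply Lemma 1 to all these samples together. Return the shortest pair seen.

Suppose opt(W)≤w. If a shortest pair lies in one group, Lemma 8 gives the required guarantee. Otherwise each of its points is within horizontal distance w of an end of its group. Both points then lie in the sampled sets, and Lemma 1 gives the guarantee. ∎

### 5.3 Convex ranges

Clip the query Q to a bounding box of S, so that Q is compact.

**Lemma 10.** With Õ(n) space, we can perform a w-test of Q in Õ(T(n)) time, for any given w.

*Proof.* Choose four *corners* of Q that maximize the four functions ±x±y. They split ∂Q into top, bottom, left and right arcs, some possibly degenerate. By convexity, the top arc is the graph of a 1-Lipschitz function φ over an interval [a,b]. The set

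$$\{(x,y)\in Q:\ a\le x\le b,\ y\ge\varphi(x)-6w\}$$

is w-thin. Define analogous sets for the other three arcs, exchanging the axes for the left and right arcs. For each corner, also take the part of Q in the axis-parallel square of side 16w centered there; this set is w-thin too.

Test these eight sets by Lemma 9, which we build for both axes. Use (P) to find the shortest WSPD representative of S that lies in Q×Q. Return the shortest pair seen.

Let pq be a shortest pair in Q, of length at most w. If the Euclidean disk of radius 2w about p lies in Q, then both sides of the WSPD element of pq lie in Q. Its representative suffices, by (W).

Otherwise there is z∈∂Q with |z−p|≤2w and |z−q|≤3w. If z is within Euclidean distance 5w of a corner, then both p and q lie in that corner's square.

In the remaining case, assume by symmetry that z is on the top arc. Its horizontal distance from each end of the arc exceeds 5w/√2>3w. So the abscissas of p and q lie in [a,b]. By the Lipschitz property, both points are at most 6w below the arc. Hence both lie in the thin set of the top arc. ∎

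To finish, let t₁<…<t_N be the values in the WSPD of S, and let r=opt(Q). Say that the t_j-test *succeeds* if it returns a pair of length at most κt_j. It always succeeds when t_j≥r. If the t_N-test fails, then Q contains no pair.

Otherwise, binary search finds an index j such that the t_j-test succeeds and either j=1 or the t_{j−1}-test fails. This search does not require the outcomes to be monotone. All values below t_j are then less than r, while some value lies in [r,(1+2ε)r]. Hence t_j≤(1+2ε)r.

The pair found is therefore a κ(1+2ε)-approximation. In the uncolored case, success also implies r≤t_j. The test then returns a pair of length at most max(r,t_j/2)=r. This proves Theorem 2. ∎

## 6. Proof of Theorem 3

All colors are distinct in this section. We use three decompositions from Chan, Rahul and Xue [6]. Each takes Õ(n) space and writes S∩Q=K∪R, where the closest pair of K is known and R is listed explicitly.

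- **Simplices.** Take a simplicial partition [13] into k≤√n parts, and store the closest pair of every union of two parts. The parts whose simplices lie in Q form K. Then |R|=O(n/k^{1/d}), and the decomposition takes O(k²+n/k^{1/d}) time.
- **Halfspaces.** Take a dual (1/n^{1/d})-cutting with O(n) cells. For each cell, store the closest pair of the points common to all its halfspaces. The remaining O(n^{1−1/d}) points of Q are listed in Õ(n^{1−1/d}) time by simplex range reporting.
- **Balls.** Use the halfspace decomposition after lifting to ℝ^{d+1}, still measuring distances in ℝ^d.

For simplices, take k=n^{2d/(4d+1)} and s=n^{1/(4d+1)}. For halfspaces, take s=n^{1/(2d)}. For balls, take s=n^{1/(2d+2)}. Round these to integers. In every case |R|=O(n/s²), and the decomposition takes Õ(n/s) time. The new step is the treatment of pairs with a point in R.

Let λ(p) be the L_∞ distance from p to its s-th L_∞-nearest neighbor in S. We compare the closest pair of K with the pairs found in two further steps.

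1. For each p∈R, use a range tree to list the at most s points in the open cube of radius λ(p) about p. Check the pairs that p forms with those points that lie in Q.
2. For a sufficiently large constant C, list the Cn/s points of S∩Q with smallest λ, or all of S∩Q if it has fewer points. Compute their closest pair.

Step 1 takes Õ(|R|s)=Õ(n/s) time. For step 2, use a balanced tree on the λ-order whose nodes store simplex range counting and reporting structures [14], lifted in the case of balls. This step also takes Õ(n/s) time.

Let pq be a closest pair of S∩Q, of length r. If it is not contained in K, say p∈R. If step 1 misses it, then λ(p)≤r, and consequently λ(q)≤2r.

Consider the points of S∩Q with λ≤2r. They are pairwise at least r apart, so the closed cubes of radius 2r about them cover each point of space O(1) times. Each such cube contains more than s points of S. There are therefore only O(n/s) such points, and step 2 lists all of them, including p and q. ∎

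## 7. Exact colored queries, and open problems

Xue [17] gave evidence that exact colored queries are difficult even for strips. A short reduction makes this precise.

**Proposition.** Set-disjointness queries on sets of total size n reduce to exact two-colored Euclidean RCP queries for vertical strips on 2n points.

*Proof.* Let the sets be X₁,…,X_m⊆ℤ, and put η=1/(4m). For each e∈X_i, create a red point (−iη², 10e+1−iη) and a blue point (iη², 10e−1+iη).

The strip [−iη²,jη²]×ℝ contains exactly the red points with index i′≤i and the blue points with index j′≤j. Points with different e are at least 8 apart. A red and a blue point with the same e have distance between 2−(i′+j′)η and 2−(i′+j′)η+η/2. So the answer is at most 2−(i+j)η+η/2 exactly when X_i∩X_j≠∅. ∎

Under the set-intersection conjecture used in [6], near-linear space therefore forces query time about √n for exact colored strips. The reduction does not cover disks.

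Three questions remain open:

- Can exact colored disk queries be answered in polylogarithmic time with near-linear space?
- Can uncolored halfspace queries in ℝ³ be answered within the same bounds?
- Can the structure of Theorem 1 be built in near-linear time?
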